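\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstql}{\mathrm{C}^*_{ql}}
\newcommand{\cstexp}{\mathrm{C}^*_{\exp}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spann}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
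\numberwithin{equation}{section}

\begin{document}

\title[On quasi-local matrix representations]{On quasi-local matrix representations of Hilbert space operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every bounded operator on a separable infinite dimensional Hilbert space is quasi-local in a suitable orthonormal basis. More precisely, we construct one finitely generated group $\Lambda$ such that every separable \cstar-algebra of operators on such a space is unitarily equivalent to a subalgebra of the quasi-local algebra of $\Lambda$. In the other direction, a uniformly locally finite space whose quasi-local algebra contains all separable \cstar-algebras must contain asymptotic expanders of all sizes, up to a bounded factor. We do not settle the analogous problem for uniform Roe algebras, but we obtain a finite dimensional condition which is necessary for a positive answer.
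\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{SecIntro}

Once an orthonormal basis is indexed by a metric space, it makes sense to ask whether an operator acts locally. Two notions of locality go back to J. Roe's index theory on open manifolds \cite{Roe}, and each of them defines a \cstar-algebra. How restrictive these notions are, as measured by the subalgebras they allow, has been the subject of several recent papers (e.g., \cite{BBFVW,Nishikawa,Ozawa}).

Let $(X,d)$ be a uniformly locally finite metric space.\footnote{That is, for each $r>0$, the balls of radius $r$ have uniformly bounded cardinality. We abbreviate this by \emph{u.l.f.}} For $A\subset X$, let $\chi_A$ be the projection of $\ell_2(X)$ onto $\ell_2(A)$. Call $A,B\subset X$ \emph{$r$-separated} if $d(x,y)>r$ for all $x\in A$ and $y\in B$. For $a\in\cB(\ell_2(X))$ and $r\geq0$, put
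\[\omega_a(r)=\sup\{\|\chi_Aa\chi_B\|\mid A,B\subset X\text{ are $r$-separated}\}.\]

\begin{definition}
Let $a\in\cB(\ell_2(X))$.
\begin{enumerate}
\item We call $a$ a \emph{band operator} if $\omega_a(r)=0$ for some $r$. The norm closure of these operators is the \emph{uniform Roe algebra} $\cstu(X)$.
\item We say that $a$ \emph{decays exponentially} if $\omega_a(r)\leq Ce^{-cr}$ for some $C,c>0$ and all $r$. The norm closure of these operators is denoted by $\cstexp(X)$.
\item We call $a$ \emph{quasi-local} if $\lim_{r\to\infty}\omega_a(r)=0$. These operators form the \emph{quasi-local algebra} $\cstql(X)$.
\end{enumerate}
\end{definition}

So $\cK(\ell_2(X))\subset\cstu(X)\subset\cstexp(X)\subset\cstql(X)$. By the Weyl--von Neumann theorem, a self-adjoint operator is diagonal plus compact in a suitable basis, and hence local in each of these senses. We study what happens for arbitrary operators.

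\begin{problem}\label{ProbMain}
Is every operator on $\ell_2$ unitarily equivalent to a quasi-local operator on some u.l.f. metric space? If so, can the space be chosen independently of the operator?
\end{problem}

This is the spatial form of the embedding problem treated in the papers above; we do not know of a place where it is recorded in this form. Spaces with property A cannot serve for all operators. For them $\cstql(X)=\cstu(X)$ \cite{SpakulaZhang} and this algebra is nuclear \cite[Theorem 5.5.7]{BrownOzawa}, so all of its subalgebras are exact. Beyond property A, N. Ozawa proved that $\prod_n\mathrm M_n(\C)$ embeds into $\cstql(X)$ whenever $X$ contains a sequence of expanders, while it embeds into no $\cstu(X)$ \cite{Ozawa}. On the other hand, $L_\infty[0,1]$ embeds into no $\cstql(X)$ \cite{BBFVW}.

The closest earlier result is due to H. Nishikawa \cite{Nishikawa}: every separable \cstar-algebra embeds into the quasi-local algebra of the largest u.l.f. coarse structure $\mathcal E_{\max}$ on $\N$. That statement concerns abstract embeddings, and $\mathcal E_{\max}$ is a nonmetrizable structure which contains those of all u.l.f. metrics on $\N$. Our main theorem prescribes the representation and uses a single metric space, which is moreover a group. It answers both parts of Problem \ref{ProbMain}.

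\begin{theorem}\label{ThmMain}
There is a finitely generated group $\Lambda$, endowed with a word metric, with the following property. For every separable infinite dimensional Hilbert space $H$ and every separable \cstar-algebra $\cA\subset\cB(H)$, there is a unitary $U:H\to\ell_2(\Lambda)$ such that
\[U\cA U^*\subset\cstexp(\Lambda)\subset\cstql(\Lambda).\]
\end{theorem}

Separability cannot be dropped, by the result on $L_\infty[0,1]$ just quoted. Since the embeddings are unital, they survive in quotients, such as the quotients by the compact operators and by the ghosts.

\begin{corollary}\label{CorQuotients}
Every separable unital \cstar-algebra embeds unitally into every nonzero quotient of $\cstql(\Lambda)$.
\end{corollary}

The group $\Lambda$ contains a chain of expanders whose sizes grow by a bounded factor at each step. No control on sizes is needed in Ozawa's theorem, but here it cannot be avoided. Following \cite{LNSZ}, finite sets $F_k\subset X$ with $|F_k|\to\infty$ are called \emph{asymptotic expanders} if for each $\delta>0$ there is $r$ such that no $F_k$ has two $r$-separated subsets of cardinality at least $\delta|F_k|$.

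\begin{theorem}\label{ThmNecessary}
There is a separable \cstar-algebra $\cT$ with the following property. If $X$ is a u.l.f. metric space and $\cT$ embeds into $\cstql(X)$, then $X$ contains asymptotic expanders $(F_k)_k$ with $\sup_k|F_{k+1}|/|F_k|<\infty$.
\end{theorem}

Nishikawa also showed that separable quasidiagonal \cstar-algebras embed into the uniform Roe algebra of $\mathcal E_{\max}$, and left open whether all separable \cstar-algebras do. \emph{We do not settle that question.} By the Schur test, an operator on $\ell_2(\Lambda)$ with $\omega_a(r)\leq Ce^{-cr}$ belongs to $\cstu(\Lambda)$ if $e^c$ exceeds the degree of the Cayley graph, but our proof does not give such exponents.

Section \ref{SecPrelim} collects elementary tools. In Section \ref{SecTower}, we join a sequence of expanders into a connected graph and place this graph in a group. Theorem \ref{ThmMain} and Corollary \ref{CorQuotients} are proved in Section \ref{SecMain}, and Theorem \ref{ThmNecessary} in Section \ref{SecNecessary}. Section \ref{SecOpen} derives a finite dimensional consequence of a positive answer to Nishikawa's question.

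\section{Preliminaries}\label{SecPrelim}

Hilbert spaces are complex, $\N=\{1,2,\ldots\}$, and an embedding is an injective $*$-homomorphism, not necessarily unital. Connected graphs carry their path metrics and groups carry left-invariant word metrics. For $A\subset X$, we let $N_r(A)$ be the union of the closed balls of radius $r$ centered in $A$.

\subsection{Rates of decay}
We have $\omega_{a^*}=\omega_a$, $\omega_{a+b}\leq\omega_a+\omega_b$ and
\begin{equation}\label{EqProduct}
\omega_{ab}(2r)\leq\|b\|\omega_a(r)+\|a\|\omega_b(r).
\end{equation}
For \eqref{EqProduct}, insert $1=\chi_{N_r(B)}+\chi_{X\setminus N_r(B)}$ between $a$ and $b$ in $\chi_Aab\chi_B$. In particular, the exponentially decaying operators form a $*$-algebra.

\begin{lemma}\label{LemmaSum}
Let $(\iota_z:Y\to X)_{z\in Z}$ be injective $1$-Lipschitz maps with disjoint images, and let $(a_z)_z$ be a bounded family in $\cB(\ell_2(Y))$. Let $a\in\cB(\ell_2(X))$ act as $a_z$ on each $\ell_2(\iota_z(Y))$ and as zero elsewhere. Then $\omega_a\leq\sup_z\omega_{a_z}$.
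\end{lemma}

\begin{proof}
We have $\|\chi_Aa\chi_B\|=\sup_z\|\chi_{\iota_z^{-1}(A)}a_z\chi_{\iota_z^{-1}(B)}\|$, and preimages of $r$-separated sets are $r$-separated.
\end{proof}

\subsection{Block band matrices}
Let $\cH=\ell_2(\N)$, with basis $(e_l)_l$. For $m\geq0$, let $p_m$ be the projection onto
\[\cH_m=\spann\{e_l\mid 2^m\leq l<2^{m+1}\}.\]
So $\dim\cH_m=2^m$ and $\cH_0=\C e_1$. An operator $a\in\cB(\cH)$ has \emph{width at most $w$} if $p_map_n=0$ whenever $|m-n|>w$. The next lemma is a version of the known staircase form of an operator (cf. \cite{PPW}).

\begin{lemma}\label{LemmaStaircase}
Let $(a_i)_{i\in\N}$ be self-adjoint operators on a separable infinite dimensional Hilbert space $H$. There is a unitary $u:H\to\cH$ such that each $ua_iu^*$ has width at most $i+1$.
\end{lemma}

\begin{proof}
Let $(g_k)_k$ be dense in $H$. We choose an orthonormal sequence $(f_l)_l$ recursively. Write $l=2^i(2k-1)$ with $i\geq0$ and $k\geq1$. Let $v_l=g_k$ if $i=0$, and $v_l=a_if_k$ if $i\geq1$; in the latter case $k<l$. Pick a unit vector $f_l$, orthogonal to its predecessors, such that $v_l\in\spann\{f_1,\ldots,f_l\}$.

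The resulting sequence is a basis, and we let $uf_l=e_l$. If $k<2^{n+1}$, then $2^i(2k-1)<2^{n+i+2}$. Hence $p_mua_iu^*p_n=0$ for $m>n+i+1$. The case $n>m+i+1$ follows by taking adjoints.
\end{proof}

\subsection{Well spread subspaces}
Ozawa obtained quasi-local operators from subspaces whose vectors have little mass on small sets \cite{Ozawa}. We need such subspaces with polynomial control on the dimension. The classical construction of $\Lambda(4)$-sets provides them (cf. \cite{Rudin}).

\begin{lemma}\label{LemmaSpread}
Let $F$ be a finite set with $|F|\geq2m^3$. There is an isometry $j:\C^m\to\ell_2(F)$ such that $\|\chi_Aj\|\leq(2|A|/|F|)^{1/4}$ for all $A\subset F$.
\end{lemma}

\begin{proof}
There is a set $E\subset\{0,\ldots,m^3-1\}$ with $m$ elements in which $a+b=c+d$ implies $\{a,b\}=\{c,d\}$. Indeed, once $k<m$ elements are chosen, the next one only has to avoid the numbers $a+b-c$ and $(a+b)/2$ formed from them. There are at most $k^3+k^2<m^3$ such numbers.

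Identify $F$ with $\Z/N\Z$, where $N=|F|$, and let $\mathbb E$ denote the average over $F$. As $N\geq2m^3$, the set $E$ keeps its property modulo $N$. So $f(x)=\sum_{a\in E}c_ae^{2\pi iax/N}$ satisfies
\[\mathbb E|f|^4=\sum_a|c_a|^4+4\sum_{a<b}|c_a|^2|c_b|^2\leq2(\mathbb E|f|^2)^2.\]
By the Cauchy--Schwarz inequality, $\mathbb E(\chi_A|f|^2)\leq(2|A|/N)^{1/2}\,\mathbb E|f|^2$. Take for $j$ any isometry onto the space of these functions.
\end{proof}

\section{A tower of expanders inside a group}\label{SecTower}

\subsection{The tower}
For every prime $q\equiv1\pmod{20}$, there is a connected $6$-regular Ramanujan graph with $q(q^2-1)/2$ vertices and girth at least $2\log_5q$ \cite{LPS}. By the prime number theorem for arithmetic progressions, $[4^n,2\cdot4^n]$ contains such a prime for all large $n$. We therefore have $n_0\geq100$, $h>0$ and connected $6$-regular graphs $(T_n)_{n\geq n_0}$ such that
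\begin{enumerate}
\item[(T1)] $64^n/4\leq|T_n|\leq4\cdot64^n$,
\item[(T2)] $n\leq\girth(T_n)\leq6n$, and
\item[(T3)] $|N_1(A)|\geq(1+h)|A|$ for all $A\subset T_n$ with $|A|\leq|T_n|/2$.
\end{enumerate}
The upper bound in (T2) holds because a $6$-regular graph of girth $g$ has at least $5^{(g-2)/2}$ vertices. By (T1) and (T3), $\diam(T_n)=O(n)$.

We make $T=\bigsqcup_{n\geq n_0}T_n$ into a connected graph by adding edges greedily, as in \cite{ErdosSachs}. The vertices of $T_n$ are said to have \emph{level} $n$. For $n=n_0+1,n_0+2,\ldots$, go through the vertices $x\in T_{n-1}$ one at a time. Join $x$ to a vertex of $T_n$ which has not yet been joined to $T_{n-1}$ and whose distance from $x$, in the graph built so far, exceeds $n$. Such a vertex exists since all degrees remain at most $8$ and
\[|T_n|-|T_{n-1}|\geq\tfrac3{16}\,64^n>8^{n+1}.\]
The new edges define injections $T_{n-1}\to T_n$. Moreover,
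\begin{equation}\label{EqCycles}
\text{every cycle in $T$ whose highest level is $n$ has length at least $n$.}
\end{equation}
For cycles inside $T_n$, this is (T2). Any other such cycle uses edges between $T_{n-1}$ and $T_n$, and it suffices to look at the one which was added last.

\begin{lemma}\label{LemmaTower}
Let $A\subset T_m$ and $B\subset T_n$ be $r$-separated in $T$, and suppose that $|m-n|\leq w$. Then
\[\min\Big\{\frac{|A|}{|T_m|},\frac{|B|}{|T_n|}\Big\}\leq1024^w(1+h)^{-\lfloor(r-w)/2\rfloor}.\]
\end{lemma}

\begin{proof}
We may assume that $m\leq n$ and that $s=\lfloor(r-w)/2\rfloor\geq0$. Let $A'\subset T_n$ be the image of $A$ under the injections above. Then $A'$ and $B$ are $(r-w)$-separated, so their $s$-neighborhoods in the graph $T_n$ are disjoint. One of these has at most $|T_n|/2$ elements, and (T3) gives $\min\{|A'|,|B|\}\leq(1+h)^{-s}|T_n|$. Finally, $|A'|=|A|$ and, by (T1), $|T_n|\leq1024^w|T_m|$.
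\end{proof}

\subsection{Small cancellation}
Let $S$ be a finite set with a fixed point free involution $s\mapsto s^{-1}$. A \emph{labeling} of a graph assigns an element of $S$ to each oriented edge, with opposite orientations receiving inverse labels. It is \emph{reduced} if distinct edges leaving a vertex have distinct labels. The \emph{group of the labeling} is generated by $S$, subject to the relations $ss^{-1}=1$ and to the labels of all closed paths. A \emph{piece} is a nonbacktracking path which has the same label as a different path. We use the following two results.

\begin{theorem}[Osajda \cite{Osajda}; see also \cite{EsperetGiocanti}]\label{ThmOsajda}
Let $0<\lambda\leq1/6$, and let $(\Theta_k)_k$ be finite connected graphs of uniformly bounded degree. Suppose that $\sup_k\diam(\Theta_k)/\girth(\Theta_k)<\infty$ and
\[1<\lfloor\lambda\girth(\Theta_k)\rfloor<\lfloor\lambda\girth(\Theta_{k+1})\rfloor\quad\text{for all }k.\]
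Then $\bigsqcup_k\Theta_k$ has a reduced labeling by a finite set such that no simple path in $\Theta_k$ of length at least $\lambda\girth(\Theta_k)$ has the same label as a different simple path in the disjoint union.
\end{theorem}

\begin{theorem}[{\cite[Lemma 2.15]{GruberSisto}; see also \cite{Gruber}}]\label{ThmGruber}
Let $\Theta$ be a connected, possibly infinite, graph with a reduced labeling. Suppose that $|P|<|C|/6$ whenever a piece $P$ is contained in a simple closed path $C$. Then every label preserving map from $\Theta$ to the Cayley graph of the group of the labeling is an isometric embedding.
\end{theorem}

Theorem \ref{ThmOsajda} does not apply to the connected graph $T$ itself. We apply it to overlapping finite parts of $T$ and superimpose the labelings.

\begin{proposition}\label{PropGroup}
The graph $T$ embeds isometrically into a finitely generated group $\Gamma$.
\end{proposition}

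\begin{proof}
For $k\geq0$, let $m_k=7^kn_0$ and let $\Theta_k$ be the subgraph induced on the levels $n$ with $m_k\leq n<m_{k+2}$. The graphs $\Theta_k$ with $k$ even are pairwise disjoint, and so are those with $k$ odd. A subgraph of $T$ whose highest level is less than seven times its lowest level lies in some $\Theta_k$.

By \eqref{EqCycles} and (T2), $m_k\leq\girth(\Theta_k)\leq6m_k$. Each vertex of $\Theta_k$ is joined to the top level of $\Theta_k$ by a path of length at most $m_{k+2}$, so $\Theta_k$ is connected and $\diam(\Theta_k)=O(m_k)$. Also,
\[\girth(\Theta_{k+1})-\girth(\Theta_k)\geq m_k\geq100.\]
Hence Theorem \ref{ThmOsajda} applies with $\lambda=1/50$. Let $S$ be the resulting set of labels, and let $*$ be a new symbol with $*^{-1}=*$.

For an oriented edge $e$ of $T$ and $i\in\{0,1\}$, let $\ell_i(e)$ be the label of $e$ in the graph $\Theta_k$ with $k\equiv i\pmod2$ which contains $e$. If there is no such graph, let $\ell_i(e)=*$. Label $e$ by
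\[(\ell_0(e),\ell_1(e))\in(S\cup\{*\})^2\setminus\{(*,*)\}.\]
Coordinatewise inversion has no fixed points on this set. The labeling is reduced, because all edges at a given vertex lie in a common $\Theta_k$.

\begin{claim}
Let $P$ and $Q$ be distinct nonbacktracking paths in $T$ with the same label, and let $\nu$ be the smaller of the levels at which they start. Then $|P|<\nu/6$.
\end{claim}

\begin{proof}
Suppose not, and say that $P$ starts at level $\nu$. Let $P'$ and $Q'$ be the initial segments of length $\lfloor\nu/6\rfloor$. As the labeling is reduced, they start at different vertices. They stay at levels at least $5\nu/6$, so they are simple by \eqref{EqCycles}.

The levels of $P'$ lie in $[5\nu/6,7\nu/6]$, so $P'$ lies in some $\Theta_k$, and $m_k\leq\nu$. If $i\equiv k\pmod2$, then $\ell_i$ never takes the value $*$ on $P'$, and hence never on $Q'$. So $Q'$ lies in a single $\Theta_{k'}$ with $k'\equiv k\pmod2$, where it has the label that $P'$ has in $\Theta_k$. Therefore
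\[\lfloor\nu/6\rfloor<\girth(\Theta_k)/50\leq6\nu/50,\]
which is false for $\nu\geq100$.
\end{proof}

Let $P$ be a piece in a simple closed path $C$ with highest level $n$. The label of $P$ is a reduced word, so every path with this label is nonbacktracking. The claim and \eqref{EqCycles} give $|P|<n/6\leq|C|/6$, and Theorem \ref{ThmGruber} applies.
\end{proof}

From now on we regard $T$ as a subset of $\Gamma$. After a translation, we may assume that $1\in T_{n_0}$.

\section{Making operators quasi-local}\label{SecMain}

\subsection{Spreading over the tower}
We first realize operators of finite width on a subspace of $\ell_2(\Gamma)$. For width zero, the argument is that of \cite[Theorem B]{Ozawa}. Together with Lemma \ref{LemmaStaircase}, this step recovers the abstract embedding theorem of \cite{Nishikawa}.

\begin{proposition}\label{PropSpread}
There are an isometry $j:\cH\to\ell_2(\Gamma)$ with $je_1=\delta_1$, a constant $c>0$ and constants $(C_w)_w$ such that
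\[\omega_{jaj^*}(r)\leq C_w\|a\|e^{-cr}\]
for all $r\geq0$ and all $a\in\cB(\cH)$ of width at most $w$.
\end{proposition}

\begin{proof}
Write $L_m=T_{n_0+m}$. For $m\geq1$, (T1) allows us to choose an isometry $j_m:\cH_m\to\ell_2(L_m)$ as in Lemma \ref{LemmaSpread}. Let $j_0e_1=\delta_1$ and $j=\bigoplus_mj_m$. With $C=|L_0|^{1/4}$, we have
\[\|\chi_Aj_m\|\leq C\Big(\frac{|A\cap L_m|}{|L_m|}\Big)^{1/4}\]
for all $m\geq0$ and all $A\subset\Gamma$.

Write $a=\sum_{|k|\leq w}a_k$, where $a_k=\sum_mp_{m+k}ap_m$ and terms with negative indices are omitted. The operator $ja_kj^*$ maps $\ell_2(L_m)$ into $\ell_2(L_{m+k})$ and vanishes on $\ell_2(\Gamma\setminus T)$. Hence
\begin{align*}
\|\chi_Aja_kj^*\chi_B\|&\leq\|a\|\sup_m\min\{\|\chi_Aj_{m+k}\|,\|\chi_Bj_m\|\}\\
&\leq C\|a\|\sup_m\min\Big\{\frac{|A\cap L_{m+k}|}{|L_{m+k}|},\frac{|B\cap L_m|}{|L_m|}\Big\}^{1/4}.
\end{align*}
For $r$-separated $A$ and $B$, apply Lemma \ref{LemmaTower} and sum over $k$.
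\end{proof}

\subsection{Filling the complement}
The isometry $j$ is far from surjective. We now use infinitely many copies of $\cH$, and fill the space left over by each copy with the vectors $e_1$ of other copies. Let
\[G=\Gamma\times\Z\quad\text{ and }\quad\Lambda=G*\langle t\rangle,\]
where $t$ has infinite order. These groups are given the generators of $\Gamma$ together with those of the cyclic factors, and we identify $\Gamma$ with $\Gamma\times\{0\}$.

Let $Z\subset\Lambda$ consist of the identity and the elements whose normal form ends in a nonzero power of $t$. Then $\Lambda=\bigsqcup_{z\in Z}zG$, so $\ell_2(\Lambda)=\ell_2(Z)\otimes\ell_2(G)$.

\begin{proposition}\label{PropFill}
There is a unitary $W:\ell_2(Z)\otimes\cH\to\ell_2(\Lambda)$ such that $W(\bigoplus_{z\in Z}a_z)W^*$ decays exponentially whenever the operators $a_z\in\cB(\cH)$ have uniformly bounded norms and widths.
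\end{proposition}

\begin{proof}
Let $j$ be given by Proposition \ref{PropSpread}. As $1-p_0$ has width zero, the projection $q=j(1-p_0)j^*$ decays exponentially. We absorb its range by an Eilenberg swindle. Let $\sigma$ be the isometry of $\ell_2(\Z)$ given by $\sigma\delta_l=\delta_{l+1}$ for $l\geq0$ and $\sigma\delta_l=\delta_l$ for $l<0$. On $\ell_2(G)=\ell_2(\Gamma)\otimes\ell_2(\Z)$, put
\[s=(1-q)\otimes1+q\otimes\sigma\quad\text{ and }\quad q_0=q\otimes\chi_{\{0\}}.\]
Then $s^*s=1$ and $ss^*=1-q_0$. By Lemma \ref{LemmaSum} and \eqref{EqProduct}, $s$ and $q_0$ decay exponentially. By Lemma \ref{LemmaSum} again, so do $1\otimes s$ and $1\otimes q_0$ on $\ell_2(\Lambda)$.

Next we define a bijection $\beta:Z\to\Lambda$. On $\langle t\rangle$, let $\beta$ be the identity. Every other element of $Z$ is uniquely of the form $xt^k$, where $k\neq0$ and the normal form of $x$ ends in a nontrivial element of $G$. Let
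\[\beta(xt^k)=\begin{cases}xt^{k-1},&\text{if }k>0,\\ xt^k,&\text{if }k<0.\end{cases}\]
This is a bijection, and it moves points by at most $1$. So the partial isometry $b$ on $\ell_2(\Lambda)$ which sends $\delta_z$ to $\delta_{\beta(z)}$ for $z\in Z$, and vanishes on $\ell_2(\Lambda\setminus Z)$, is a band operator. Hence
\[V=(1\otimes s)b+1\otimes q_0\]
decays exponentially.

Regard $j$ as an isometry into $\ell_2(G)$ and let $W=V(1\otimes j)$. Since $je_1=\delta_1$, for $z\in Z$ and $\xi\perp e_1$ we have
\[W(\delta_z\otimes e_1)=(1\otimes s)\delta_{\beta(z)}\quad\text{ and }\quad W(\delta_z\otimes\xi)=\delta_z\otimes j\xi.\]
As $\beta$ is a bijection, $W$ maps $\ell_2(Z)\otimes e_1$ isometrically onto the range of $1\otimes s$. It maps the orthogonal complement isometrically onto the range of $1\otimes q_0$. Since $ss^*+q_0=1$, the operator $W$ is unitary. Finally,
\[W\Big(\bigoplus_za_z\Big)W^*=V\Big(\bigoplus_zja_zj^*\Big)V^*,\]
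and the middle factor decays exponentially by Proposition \ref{PropSpread} and Lemma \ref{LemmaSum}.
\end{proof}

\subsection{Prescribing the representation}
We use Voiculescu's theorem in the following form (\cite{Voiculescu}; see \cite[Section II.5]{Davidson}). Let $H$ be separable, let $\cA\subset\cB(H)$ be a separable \cstar-algebra containing the identity, and let $\rho$ be a unital representation of $\cA$ on a separable space $H_\rho$ which vanishes on $\cA\cap\cK(H)$. Then there is a unitary $u:H\to H\oplus H_\rho$ such that $uau^*-a\oplus\rho(a)$ is compact for all $a\in\cA$.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
We may assume that $\cA$ contains the identity. Let $(a_i)_i$ be self-adjoint generators of $\cA$. As $H$ is infinite dimensional, $\cA/(\cA\cap\cK(H))\neq0$. So $\cA$ has a unital representation $\rho$, on a separable infinite dimensional space $H_\rho$, which vanishes on $\cA\cap\cK(H)$. Applying Lemma \ref{LemmaStaircase} twice, identify each of $H$ and $H_\rho$ with $\cH$ so that $a_i$ and $\rho(a_i)$ have width at most $i+1$ for all $i$.

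Let $\rho_1$ be the identity representation of $\cA$, and let $\rho_z=\rho$ for $z\in Z\setminus\{1\}$. Voiculescu's theorem, applied to $\bigoplus_{z\neq1}\rho_z$, gives a unitary $u:H\to\ell_2(Z)\otimes\cH$ such that $uau^*-\bigoplus_z\rho_z(a)$ is compact for all $a\in\cA$.

Let $U=Wu$. By Proposition \ref{PropFill}, each $Ua_iU^*$ is the sum of an exponentially decaying operator and a compact operator, so it belongs to $\cstexp(\Lambda)$. As $\cstexp(\Lambda)$ is a \cstar-algebra, it contains $U\cA U^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorQuotients}]
A separable unital \cstar-algebra embeds unitally into the Calkin algebra, which is simple. Hence it is a unital subalgebra of a separable simple \cstar-algebra $\cA$ (see \cite[Section II.8.5]{Blackadar}). By Theorem \ref{ThmMain}, $\cA$ embeds unitally into $\cstql(\Lambda)$. The composition with a nonzero quotient map is unital, and therefore injective.
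\end{proof}

\section{Expanders of all sizes are necessary}\label{SecNecessary}

\subsection{The test algebra}
For $k\geq0$, choose a prime $l_k$ with $2^k<l_k\leq2^{k+1}$. The group $\Sigma=\mathrm{SL}_3(\Z)$ acts doubly transitively on the projective plane over $\Z/l_k\Z$. So the functions of mean zero on this plane carry an irreducible representation $(\pi_k,K_k)$ of dimension $d_k=l_k^2+l_k$. Notice that
\[4^k\leq d_k<d_{k+1}\leq16d_k.\]
Choose partial isometries $t_{1,k},\ldots,t_{16,k}:K_k\to K_{k+1}$ with $\sum_it_{i,k}t_{i,k}^*=1$. On $K=\bigoplus_kK_k$, let $\pi=\bigoplus_k\pi_k$ and let $t_i$ be the operator which agrees with $t_{i,k}$ on each $K_k$. We define $\cT$ to be the \cstar-algebra generated by $\pi(\Sigma)$, $t_1,\ldots,t_{16}$ and $\cK(K)$.

Identify $K\otimes\overline{K_k}$ with the Hilbert--Schmidt operators $K_k\to K$. Let $\Omega_k$ be $d_k^{-1/2}$ times the inclusion, and let $Q_k\in\cT\otimes\cB(\overline{K_k})$ be the projection onto $\C\Omega_k$. Then
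\begin{equation}\label{EqLink}
V_k=\sqrt{d_k/d_{k+1}}\Big(\sum_{i=1}^{16}t_i\otimes\overline{t_{i,k}}\Big)Q_k
\end{equation}
sends $\Omega_k$ to $\Omega_{k+1}$. So $V_k^*V_k=Q_k$ and $V_kV_k^*=Q_{k+1}$.

For the rest of this section, fix a u.l.f. metric space $X$ and an embedding $\Phi:\cT\to\cstql(X)$. Let
\[q_k=(\Phi\otimes\mathrm{id})(Q_k)\quad\text{ and }\quad v_k=(\Phi\otimes\mathrm{id})(V_k).\]
These operators act between the spaces $\ell_2(X)\otimes\overline{K_k}$. We write $\chi_A$ for $\chi_A\otimes1$ and define $\omega$ for such operators as before.

\begin{lemma}\label{LemmaUniform}
The function $\omega(r)=\sup_k\max\{\omega_{q_k}(r),\omega_{v_k}(r)\}$ tends to zero.
\end{lemma}

\begin{proof}
Let $S\ni1$ be a finite symmetric generating set of $\Sigma$, and let $M_k=|S|^{-1}\sum_{g\in S}\pi(g)\otimes\overline{\pi_k(g)}$. By Schur's lemma, $Q_k$ is the projection onto the invariant vectors of $\pi\otimes\overline{\pi_k}$. As $\Sigma$ has property (T) (see \cite{BHV}), there is $\theta<1$ such that $\|M_k^m-Q_k\|\leq\theta^m$ for all $k$ and $m$. Hence
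\[\omega_{q_k}(r)\leq\theta^m+\max_{g\in S^m}\omega_{\Phi(\pi(g))}(r),\]
which proves the statement for $(q_k)_k$. For $(v_k)_k$, use \eqref{EqLink} and \eqref{EqProduct}.
\end{proof}

\subsection{Finding the expanders}
For finite $F\subset X$, let
\[\varphi_k(F)=\|q_k\chi_Fq_k\|=\|\chi_Fq_k\chi_F\|.\]
The first expression shows that $\varphi_k$ is monotone and subadditive. Estimates like the third one below are common in work on rigidity (cf. \cite{SpakulaWillett}).

\begin{lemma}\label{LemmaPhi}
Let $F,A,B\subset X$ be finite.
\begin{enumerate}
\item\label{ItemSize} $\varphi_k(F)\leq|F|/d_k$.
\item\label{ItemMax} If $A$ and $B$ are $r$-separated, then
\[\varphi_k(A\cup B)\leq\max\{\varphi_k(A),\varphi_k(B)\}+\omega(r).\]
\item\label{ItemBoost} If $\varphi_k(F)\geq\alpha>0$ and $l\in\{k,k+1\}$, then
\[\varphi_l(N_r(F))\geq1-\omega(r)^2/\alpha.\]
\end{enumerate}
\end{lemma}

\begin{proof}
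\eqref{ItemSize} Let $\eta\in K_k$ be a unit vector and let $p_\eta$ be the projection onto $\C\eta$. Applying the vector state of $\overline\eta$ to the second tensor factor of $Q_k$ gives $p_\eta/d_k$. So
\[\langle q_k(\delta_x\otimes\overline\eta),\delta_x\otimes\overline\eta\rangle=d_k^{-1}\langle\Phi(p_\eta)\delta_x,\delta_x\rangle\leq d_k^{-1}.\]
Hence $\varphi_k(\{x\})\leq1/d_k$, and subadditivity applies.

\eqref{ItemMax} Split $\chi_{A\cup B}q_k\chi_{A\cup B}$ into its diagonal and off-diagonal blocks.

\eqref{ItemBoost} Let $v=q_k$ if $l=k$, and $v=v_k$ otherwise. Pick a unit vector $\zeta$ supported on $F$ with $\|q_k\zeta\|^2\geq\alpha$. Then $v\zeta$ lies in the range of $q_l$, $\|v\zeta\|^2\geq\alpha$, and $\|\chi_{X\setminus N_r(F)}v\zeta\|\leq\omega(r)$.
\end{proof}

As $\Phi$ is injective, $q_k\neq0$. So there is a finite set $E_k$ with $\varphi_k(E_k)\geq1/2$, and we take it of the least possible cardinality $s_k$. By Lemma \ref{LemmaUniform}, Lemma \ref{LemmaPhi}\eqref{ItemBoost} and uniform local finiteness, for each $\alpha>0$ there is $D(\alpha)\geq1$, independent of $k$, such that
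\begin{equation}\label{EqSmall}
\varphi_k(F)\geq\alpha\quad\text{ implies }\quad\max\{s_k,s_{k+1}\}\leq D(\alpha)|F|.
\end{equation}
Together with Lemma \ref{LemmaPhi}\eqref{ItemSize}, this gives
\begin{equation}\label{EqGrowth}
s_k\geq d_k/2\quad\text{ and }\quad s_{k+1}\leq D(1/2)s_k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmNecessary}]
Among the subsets $F$ of $E_k$, let $F_k$ maximize
\[\varphi_k(F)-\frac{|F|}{4s_k}.\]
Comparing with $E_k$, we get $\varphi_k(F_k)\geq1/4$. So $s_k/D(1/4)\leq|F_k|\leq s_k$ by \eqref{EqSmall}. By \eqref{EqGrowth}, $|F_k|\to\infty$ and $\sup_k|F_{k+1}|/|F_k|<\infty$.

Fix $\delta>0$ and let $\alpha=\delta/(12D(1/4))$. Choose $r>0$ with $\omega(r)\leq\alpha$ and an integer $m>D(\alpha)$. Suppose that $A,B\subset F_k$ are $mr$-separated and that $|A|,|B|\geq\delta|F_k|$. The sets
\[S_i=F_k\cap\big(N_{ir}(A)\setminus N_{(i-1)r}(A)\big),\qquad1\leq i\leq m,\]
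are disjoint, so $|S_i|\leq s_k/m$ for some $i$. For this $i$, \eqref{EqSmall} gives $\varphi_k(S_i)<\alpha$.

The sets $A'=F_k\cap N_{(i-1)r}(A)$ and $B'=F_k\setminus N_{ir}(A)$ are $r$-separated, and $F_k=A'\cup S_i\cup B'$. As $A'$ misses $B$ and $B'$ misses $A$, the choice of $F_k$ yields
\[\max\{\varphi_k(A'),\varphi_k(B')\}\leq\varphi_k(F_k)-\frac{\delta|F_k|}{4s_k}\leq\varphi_k(F_k)-3\alpha.\]
By subadditivity and Lemma \ref{LemmaPhi}\eqref{ItemMax}, we obtain $\varphi_k(F_k)\leq\varphi_k(F_k)-\alpha$, which is absurd. Since $mr$ does not depend on $k$, the sets $(F_k)_k$ are asymptotic expanders.
\end{proof}

\section{Open questions}\label{SecOpen}

The main question left open is Nishikawa's.\footnote{It is stated in \cite{Nishikawa} for $\mathcal E_{\max}$. The two forms agree, since a separable subalgebra involves only countably many entourages.}

\begin{problem}\label{ProbRoe}
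Does every separable \cstar-algebra embed into the uniform Roe algebra of some u.l.f. metric space?
\end{problem}

The bound \eqref{EqGrowth} relates it to a question about finite matrices. Below, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and a matrix is \emph{$C$-sparse} if each row and each column has at most $C$ nonzero entries.

\begin{problem}\label{ProbFinite}
Given $m\in\N$ and $\eps>0$, is there $C\in\N$ with the following property? For all $d\geq2$ and all unitaries $u_1,\ldots,u_m\in\mathrm M_d(\C)$, there are $N\leq d^C$, $C$-sparse contractions $b_1,\ldots,b_m\in\mathrm M_N(\C)$ and a nonzero $J:\C^d\to\C^N$ such that $\|b_iJ-Ju_i\|_2\leq\eps\|J\|_2$ for all $i$.
\end{problem}

\begin{proposition}
A negative answer to Problem \ref{ProbFinite}, for some $m$ and $\eps$, gives a negative answer to Problem \ref{ProbRoe}.
\end{proposition}

\begin{proof}
For each $C$, take a tuple for which the property fails. Its dimension $d$ exceeds $C$, since otherwise $b_i=u_i$ and $J=1$ would do. Assign to it the least $k$ with $d\leq d_k$. Keep infinitely many values of $C$ for which these indices are distinct and positive, so that $d>d_{k-1}\geq\max\{4^{k-1},d_k/16\}$. Regard each $\C^d$ as a subspace of the corresponding $K_k$. Let $\tilde u_i\in\cB(K)$ act as $u_i$ on each of these subspaces and as the identity on their orthogonal complement.

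Suppose that $\Phi$ embeds $\mathrm C^*(\cT,\tilde u_1,\ldots,\tilde u_m)$ into some $\cstu(X)$, and use the notation of Section \ref{SecNecessary}. Fix $\eta>0$ with $2\eta\leq\eps(1/4-\eta)$, and band contractions $c_i$ with $\|c_i-\Phi(\tilde u_i)\|\leq\eta$. By Lemma \ref{LemmaPhi}\eqref{ItemBoost}, there is $r$, independent of $k$, such that $F=N_r(E_k)$ satisfies $\|\xi-\chi_F\xi\|\leq\eta$ for some unit vector $\xi$ in the range of $q_k$.

View $\xi$ as an operator $K_k\to\ell_2(X)$. If $a$ lies in the domain of $\Phi$ and leaves $K_k$ invariant, then $a\Omega_k=\Omega_k(a|_{K_k})$, and hence $\Phi(a)\xi=\xi(a|_{K_k})$. Taking $a\in\cB(K_k)$ shows that $\xi^*\xi$ is scalar, so $\xi^*\xi=1/d_k$. Let $J=\chi_F\xi|_{\C^d}$ and $b_i=\chi_Fc_i\chi_F$. Then
\[\|J\|_2\geq1/4-\eta\quad\text{ and }\quad\|b_iJ-Ju_i\|_2\leq2\eta\leq\eps\|J\|_2.\]
The sparsity of $b_i$ is bounded independently of $k$. By \eqref{EqGrowth} and $d>4^{k-1}$, so is $\log|F|/\log d$. For large $C$, this contradicts the choice of the tuple.
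\end{proof}

\end{document}
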